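\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Km}{K_{\max}}
\newcommand{\heat}{(\partial_t-\Delta_g)}
\DeclareMathOperator{\Area}{Area}

\title{\bf The exact rate of curvature decay for\\ Ricci flows that contract cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We run Ricci flow from a complete surface with curvature bounded below, allowing its cusps to contract. We prove that the maximum curvature at a small time $t$ is $8\pi^2/I^2$, up to errors of optimal order, where $I$ is the least initial perimeter of a disc of area $4\pi t$ in the universal cover. For the hyperbolic cusp we obtain an expansion to all orders, beginning $\max K=\frac1{2t^2}-\frac1t+1+\frac{\pi^2}6+O(t)$.
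\end{abstract}

\section{Introduction}

Let $g(t)=u(t)|dz|^2$ be a Ricci flow on a surface, with Gauss curvature $K$, so that
\begin{equation}\label{rf}
\partial_tg=-2Kg,\qquad\text{or equivalently}\qquad \partial_tu=\Delta\log u .
\end{equation}
Two examples suggest that large curvature is governed by the length of a single curve. The cigar soliton with circumference $\ell$ at infinity has maximum curvature $8\pi^2/\ell^2$. The expanding soliton that emerges from a cone of angle $\theta<2\pi$ has maximum curvature $\frac{\pi}{\theta t}-\frac1{2t}$. This equals $8\pi^2/\ell^2-\frac1{2t}$, if $\ell$ is now the length of the circle in the cone that encloses area $4\pi t$.

A less explicit example comes from the hyperbolic cusp $|dz|^2/(|z|\log|z|)^2$ on $B\setminus\{0\}$, where $B\subset\C$ is the unit disc. Topping \cite{revcusp} discovered that Ricci flow can fill in the puncture, giving a complete flow $g_{cc}(t)=e^{2v_{cc}}|dz|^2$ on $B$ for $t>0$. Topping and Yin \cite{TYcusp} proved that its curvature satisfies
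\begin{equation}\label{old}
\frac1{c_1t^2}\le\max_BK_{cc}(t)\le\frac{c_2}{t^2}
\end{equation}
for small $t$, with any $c_1>32$ and an unspecified universal $c_2$. They also placed $t\,v_{cc}(0,t)$ asymptotically between $\frac18$ and $1$. The rate \eqref{old} has recently been used by Flower \cite{Flower} to show where local maximum principles break down.

In this paper we prove a single formula that covers all three examples, and every other surface with curvature bounded below. Our setting is as follows.
\begin{itemize}
\item[(H)] $M$ is a connected Riemann surface and $P\subset M$ is closed and discrete, possibly empty. The smooth conformal metric $g_0$ on $M\setminus P$ is complete, has curvature at least $-\ka$ for some $\ka\ge0$, and has finite area near each point of $P$. If $M$ is the sphere, we take $\ka$ large enough that $\ka g_0$ dominates some conformal metric on $M$ of curvature $1$.
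\end{itemize}
By \cite{TYmeasure} and \cite[Theorem 1.1]{TYunique}, there is a unique complete conformal Ricci flow $g(t)$ on $M$, defined on a maximal interval $(0,T_{\max})$, whose area measure converges weakly to that of $g_0$ as $t\downarrow0$. It contracts the cusps at $P$. Write $\Km(t)=\sup_M\max\{K(\cdot,t),0\}$. Let $I(A)$ be the infimum of the $g_0$-lengths of smooth Jordan curves in the universal cover $\tilde M$ that bound a disc of $g_0$-area $A$.

\begin{thm}\label{mainthm}
There are universal constants $c,C>0$ with the following property. Assume \textup{(H)}, and let $t\in(0,T_{\max})$ satisfy $\ka t\le c$. Then $\Km(t)<\infty$ if and only if $I(4\pi t)>0$, and in that case
\begin{equation}\label{law}
\Big|\,I(4\pi t)\sqrt{\Km(t)}-\sqrt8\,\pi\Big|\le C\Big(\sqrt{\ka t}+\frac{I(4\pi t)}{\sqrt t}\Big).
\end{equation}
\end{thm}

No symmetry, upper curvature bound or noncollapsing is assumed. In Section \ref{sec:sharp} we show that both error terms are needed, and that the lower curvature bound cannot be dropped. The theorem does apply to an arbitrary complete flow on a noncompact surface if we restart at a time $t_0>0$, because $K(t_0)\ge-\frac1{2t_0}$ by \cite{Chen}. In the presence of a cusp, both errors tend to zero with $t$.

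\begin{cor}\label{cuspcor}
Assume \textup{(H)} with $P\ne\emptyset$. Then as $t\downarrow0$,
\[
\Km(t)=\big(1+O(\sqrt{\ka t})\big)\frac{8\pi^2}{I(4\pi t)^2}\ \ge\ \frac{1-o(1)}{2\ka t^2}.
\]
If $t_j\downarrow0$ and $K(p_j,t_j)/\Km(t_j)\to1$, then $(\tilde M,\Km(t_j)g(t_j),p_j)$ converges in the smooth Cheeger--Gromov sense to a cigar based at its tip.
\end{cor}

The hyperbolic cusp has $I(A)=A$, so it has the slowest possible blow-up among cusps with $K\ge-1$. Other cusps of bounded curvature give $\Km\sim2(2t)^{-\gamma}$ for any $\gamma\geq2$, or $\Km\sim2e^{1/(2t)}$ (Remark \ref{examples}). For $g_{cc}$ itself we can replace \eqref{old} by a complete expansion.

\begin{thm}\label{secondthm}
For small $t$, the maximum of $K_{cc}(t)$ is attained only at the origin. Both $\max_BK_{cc}(t)$ and $v_{cc}(0,t)-\log t$ have asymptotic expansions to all orders in integer powers of $t$ as $t\downarrow0$, and
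\begin{align*}
\max_BK_{cc}(t)&=\frac1{2t^2}-\frac1t+1+\frac{\pi^2}6-\big(2+\pi^2+12\zeta(3)\big)t+O(t^2),\\
v_{cc}(0,t)&=\frac1{2t}+\log(2t)+1-\Big(1+\frac{\pi^2}6\Big)t+O(t^2).
\end{align*}
\end{thm}

A cigar that travels along a cusp is familiar from the extinction of finite-area flows on the plane. That behaviour was derived formally by King \cite{King}, and established under conditions on the initial data in \cite{DH,DP,DS}. Long thin cigars also drive the examples of Giesen and Topping \cite{GTbursts}. In higher dimensions, Carson \cite{Carson} constructed flows out of singular warped products in which the initial profile sets the scale of a Bryant soliton. Following Hamilton \cite{HamIso}, Andrews and Bryan \cite{AB} and Bryan \cite{Bryan} derived upper curvature bounds on closed surfaces from lower bounds on the isoperimetric profile. Estimate \eqref{law} is two-sided and involves only one value of the profile, and its proof does not use their comparison method.

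The proof has three steps. In Section \ref{sec:necks}, a concentration argument in the style of Brezis and Merle \cite{BM} finds a long, almost cylindrical neck wherever the initial metric is thin. In Section \ref{sec:factor} we show that the disc bounded by a circle of the neck loses area at a rate close to $4\pi$, and that the circle barely changes until this area is used up. In Section \ref{sec:pressure} we compute the curvature at that moment. For this we localise two quantities of Hamilton \cite{HamSurf}, written as second derivatives of the pressure $1/u$ (compare \cite{LT}). These steps are assembled in Section \ref{sec:proof}. Theorem \ref{secondthm} is proved in Section \ref{sec:expansion} by a rigorous matched expansion, an approach that was suggested in \cite{TYcusp}.

\section{The Ricci flow and its necks}\label{sec:necks}

We lift to the universal cover, so that $M$ is $B$, $\C$ or the Riemann sphere $\Ch$. Since our constants do not depend on $\ka$, we may assume $\ka>0$. We write $B_r=\{|z|<r\}$ and $g_S=4(1+|z|^2)^{-2}|dz|^2$.

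\subsection{Basic properties of the flow}

We use four known results.
\begin{itemize}
\item \emph{Comparison} \cite[Theorem 1.2]{TYunique}. The complete flow from a nonatomic Radon measure lies above, and exists at least as long as, any conformal Ricci flow with smaller or equal initial measure, complete or not.
\item \emph{The $L^1$--$L^\infty$ estimate} (a rescaled case of \cite[Theorem 1.3]{TYsharp}). If $u$ is a smooth solution of \eqref{rf} on $B\times[t,t+\tau]$, then
\begin{equation}\label{L1}
\int_Bu(t)\le2\pi\tau\quad\Longrightarrow\quad u(t+\tau)\le C\tau\ \text{ on }B_{1/2}.
\end{equation}
\item \emph{Parabolic regularity} \cite{LSU}. If $\Lambda^{-1}\le u\le\Lambda$ on $B_d\times[t-d^2,t]$, then $|\nabla^k\log u|(0,t)\le C(k,\Lambda)d^{-k}$.
\item \emph{Huber's inequality} \cite{Huber}. Let $\log u$ be a difference of subharmonic functions near a closed disc. If the disc has area $A$ and perimeter $L$ with respect to $u|dz|^2$, and $\omega^+$ is the mass in the disc of the positive part of the curvature measure $-\frac12\Delta\log u$, then
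\begin{equation}\label{huber}
L^2\ge2(2\pi-\omega^+)A .
\end{equation}
\end{itemize}

By the Schwarz lemma of Yau \cite{Yau}, if $M=B$ then $\ka g_0$ dominates the Poincar\'e metric. We can also apply that lemma on a punctured neighbourhood of a point of $P$, or of $\infty$ if $M=\C$, after completing the metric along the outer boundary. In a local coordinate $\zeta$ centred at the point, this gives
\begin{equation}\label{schwarz}
g_0\ge c\,\frac{|d\zeta|^2}{(|\zeta|\log|\zeta|)^2}
\end{equation}
near $\zeta=0$, for some $c>0$. Hence $g_0/g_S$ extends to a continuous function $\Ch\to(0,\infty]$ that is infinite exactly off $M\setminus P$.

The inequality $\Delta\log u\le2\ka u$ is preserved, in the sense of distributions, when we take the minimum of two metrics. In particular, the minimum of $g_0$ with a flat or round metric satisfies it across the set where $g_0$ is infinite. We call such a minimum a \emph{truncation}. Raising the level of truncation, we see that $g_0$ itself satisfies the inequality on $M$. Thus its curvature measure is locally finite on $M$, and by \eqref{schwarz} it has an atom of mass at least $2\pi$ at each point of $P$.

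\begin{lemma}\label{basic}
We have $g(t)\le(1+2\ka t)g_0$ and $K_{g(t)}\ge-\ka$. As $t\downarrow0$, $g(t)\to g_0$ locally uniformly on $M\setminus P$ and in $L^1_{loc}(M)$.
\end{lemma}

\begin{proof}
The smooth complete flow on $M\setminus P$ that starts at $g_0$ \cite{GT} has $K\ge-\ka/(1+2\ka t)$ by \cite[Corollary 2.3]{Chen}. It therefore lies below $(1+2\ka t)g_0$, and by comparison it lies above $g(t)$. With $\lambda=1+2\ka\delta$, comparison now gives $g(t+\delta)\le\lambda g(t/\lambda)$. Differentiating at $\delta=0$ yields $(1+2\ka t)\partial_tu\le2\ka u$, so $K\ge-\ka$.

Given a compact subset of $M\setminus P$, choose a smooth conformal metric on $\Ch$ that lies below $g_0$ and agrees with it on that set. Its flow lies below $g(t)$, which gives the locally uniform convergence. The last claim follows by dominated convergence.
\end{proof}

\subsection{Averages over circles}

Given a centre $q$, write $z=q+e^{s+i\theta}$ and $g=U(ds^2+d\theta^2)$. A bar denotes the average over $\theta$. We set
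\[
V=\log U,\qquad W=\bar V,\qquad x(s)=\int_{-\infty}^s\bar U=\frac1{2\pi}\Area\{|z-q|<e^s\}.
\]
If $M=\Ch$, let $2\pi y(s)$ be the area of the complementary disc. Otherwise set $y=\infty$. We have $e^W\le\bar U$ and $W''\le2\ka\bar U$, where a prime denotes $\partial_s$. The circle has length at most $2\pi\bar U^{1/2}$, and it encloses total curvature $\pi(2-W')$. Hence along the flow,
\begin{equation}\label{xt}
\partial_tx=W'-2 .
\end{equation}
In this subsection the metric may be $g_0$ or any $g(t)$. The first lemma bounds the flux $W'$, and the second bounds the failure of rotational symmetry. Both are proved in the appendix.

\begin{lemma}\label{flux}
Let $100\le X\le\ka^{-1/2}$. Suppose either that $U\le10$ on the circle $\{s\}\times S^1$, or that the band $[s-1,s+1]\times S^1$ lies in $M\setminus P$ and $\bar U\le10$ on it. If $x(s)\ge X$ then $W'(s)\le C/X$. If $y(s)\ge X$ then $W'(s)\ge-C/X$.
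\end{lemma}

\begin{lemma}\label{round}
Let $V$ be any smooth function on $Z=[s-L,s+L]\times S^1$, where $L\ge2$. Suppose that $\int_Z|\Delta V|\le\delta\le1$ and $\int_Z|V|\le\delta e^L$. Then $\overline{e^V}\le(1+C\delta)e^{\bar V}$ at $s$. If also $\overline{(\Delta V)_+}\le\delta$ throughout, then $V\ge\bar V-C\delta$ on $\{s\}\times S^1$.
\end{lemma}

\begin{cor}\label{neckreg}
Let $X$ exceed a universal constant, and suppose that $x(s),y(s),\ka^{-1/2}\ge X$ and $W(s)\ge-1$. Suppose that the band $|s'-s|\le X/20$ lies in $M\setminus P$ and that $\bar U\le10$ on it. Then for $|s'-s|\le X/50$,
\[
|W'|\le C/X,\qquad \bar U\le(1+C/X)e^W,\qquad U\ge(1-C/X)e^W .
\]
\end{cor}

\begin{proof}
On the band $Z=\{|s'-s|\le X/25\}$ we have $x,y\ge X/2$. So $|W'|\le C/X$ by Lemma \ref{flux}, and hence $W\ge-C$. As $|V|\le2U-V$, we get $\int_Z|V|\le CX$. Moreover $\overline{(\Delta V)_+}\le20\ka$, and so
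\[
\int_Z|\Delta V|=2\int_Z(\Delta V)_+-2\pi\int W''\le C\ka X+C/X\le C/X .
\]
Now apply Lemma \ref{round} with $L=X/50$ and $\delta=C/X$.
\end{proof}

\subsection{Finding a neck in the initial metric}

Call a coordinate $z=(\zeta-\zeta_0)/r$, with $r>0$, \emph{admissible} if $\zeta$ is the standard coordinate on $M$. When $M=\Ch$, we let $\zeta$ be any stereographic coordinate for the round metric in (H), and we require $|\zeta_0|\le1$ and $r\le1$. To an admissible coordinate we associate the number
\[
m=\min_{\Ch}\,g_0/g_S ,
\]
where $g_S$ is formed using $z$. Note that $m\le e^{W(0)}$ for the centre $q=0$, and that
\begin{equation}\label{sphere}
m\ge cr^2/\ka\qquad\text{if }M=\Ch .
\end{equation}
From now on we work with sequences of metrics, and we often omit the index $j$.

\begin{lemma}\label{compact}
Let $g_j$ satisfy \textup{(H)}, and take admissible coordinates with $\ka_jm_j\to0$. Write $\hat g_j=g_j/m_j$. After passing to a subsequence, the following hold.
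\begin{itemize}
\item[\textup{(a)}] For each $A<\infty$ there is a smooth conformal metric on $\Ch$, of area at least $A$, that lies below $\hat g_j$ for all large $j$.
\item[\textup{(b)}] Suppose that $\Area_{\hat g_j}(B)\to\infty$. Then there are $a\in\bar B$ and $\lambda>0$ as follows. Each compact subset of $\C\setminus\{a\}$ eventually lies in $M_j\setminus P_j$ and has bounded $\hat g_j$-area. For any centres $q_j\to a$, the functions $\bar U$ and $e^W$ of $\hat g_j$ converge to $\lambda$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, assume that $m_j=1$ and $\ka_j\to0$. Let $e^{\psi_j}g_S=\min\{g_j,\ka_j^{-1/2}g_S\}$. Its curvature measure $\omega_j=(1-\frac12\Delta_S\psi_j)dA_S$ has total mass $4\pi$ and satisfies $\omega_j\ge-\ka_j^{1/2}dA_S$. Since $\min\psi_j=0$, Green's representation on the sphere bounds $\psi_j$ in $W^{1,1}$. Along a subsequence, $\psi_j\to\psi$ in $L^1$ and $\omega_j\rightharpoonup\omega\ge0$, with $\omega(\Ch)=4\pi$. The $L^1$ bound also shows that $\Ch\setminus M_j$, if nonempty, shrinks to $\infty$.

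By the $W^{1,1}$ bound, each fixed round annulus in $\C$ contains concentric circles $\gamma_j$ on which $\psi_j$ is bounded uniformly in $j$. The truncation is inactive near $\gamma_j$, so the $\omega_j$-mass inside $\gamma_j$ is $\pi(2-W')$. Lemma \ref{flux} applies on $\gamma_j$ after we divide $g_j$ by a fixed constant.

On these circles $y\to\infty$. This is trivial unless $M_j=\Ch$, and in that case $r_j\to0$ by \eqref{sphere}, so the exterior has area at least $1/\ka_j$. Hence $W'\ge-o(1)$. Taking large annuli, we find that $\omega(\C)\le2\pi$, that is, $\omega(\{\infty\})\ge2\pi$. In the same way, if the area inside $\gamma_j$ is unbounded, then $W'\le o(1)$ along a subsequence. Taking small annuli, we find that each point of $\omega$-mass less than $2\pi$ has a neighbourhood of bounded area.

Take the lower semicontinuous representative of $\psi$. The atom at $\infty$ gives $e^\psi\ge c\,d_S(\cdot,\infty)^{-2}$, which is not integrable. So there is a smooth $\varphi<\psi$ with $\int e^\varphi dA_S\ge A$. As $\Delta_S\psi_j\le C$, Hartogs' lemma gives $\psi_j\ge\varphi$ for large $j$. This proves (a).

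In case (b), some $a\in\bar B$ must have mass at least $2\pi$. Then $\omega=2\pi(\delta_a+\delta_\infty)$, and so $e^\psi g_S=\lambda|z-a|^{-2}|dz|^2$ for some $\lambda>0$. The areas are locally bounded in $\C\setminus\{a\}$. Hence the truncation changes $V$ by $o(1)$ in $L^1_{loc}$, and $V\to\log\lambda$ in $L^1_{loc}(\R\times S^1)$. Since $\Delta V\le2\ka_jU$ and $\ka_jU\to0$ in $L^1_{loc}$, it follows that $\Delta V\to0$ locally in total variation. This excludes points of $P_j$, which carry atoms, and it shows that $W\to\log\lambda$ locally uniformly. Lemma \ref{round}, applied to $V-\log\lambda$ with $L=2$, gives the claim about $\bar U$.
\end{proof}

The cylinders just found have bounded conformal length. We need much longer ones.

\begin{defn}\label{neckdef}
Consider a sequence of flows as in (H), with cylindrical coordinates and numbers $0<N\le T<T_{\max}$. We call it a \emph{long neck} if
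\[
\eta:=\sqrt T/N\to0,\qquad \ka\le N^{-2},\qquad y(N,t)\ge N\ \text{ for }t\le T,
\]
the band $|s|\le N$ lies in $M\setminus P$, and at time zero we have $W(0)=0$ and $\frac12\le e^W\le\bar U\le2$ on this band.
\end{defn}

\begin{lemma}\label{extend}
Let $g_j$ satisfy \textup{(H)} with $\ka_j\to0$ and $T_{\max}>1$. Take admissible coordinates in which $\Area_{g_j}(B)\ge1$ and $m_j\to0$. After passing to a subsequence, there are centres $q_j\to a\in\bar B$ with the following properties, where $A(s)=2\pi x(s,0)$.

The area of each compact subset of $\C\setminus\{a\}$ tends to zero. If $-\frac1{16}\le A(s_j)-A(0)\le15$, then $\ep:=e^{W(s_j,0)}\to0$, and the flows $\ep^{-1}g_j(\ep t)$, with $s$ replaced by $s-s_j$, form a long neck with
\begin{equation}\label{params}
T=\frac1\ep,\qquad N=\frac{c_0}{\ep+\sqrt{\ka_j\ep}},\qquad \eta=\frac{\sqrt\ep+\sqrt{\ka_j}}{c_0}.
\end{equation}
Here $c_0\in(0,1)$ is universal.
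\end{lemma}

\begin{proof}
Lemma \ref{compact}(b) provides $a$ and the first assertion. Among the closed round discs in $\bar B_3$ of area at least $\Area(B_3)-\frac14$, choose one, $D_j$, of least radius. Let $q_j$ be its centre. Any fixed small disc about $a$ is eventually a competitor and meets $D_j$, so $D_j$ shrinks to $a$. Thus $A(0)=\Area(B_3)-o(1)$ and $e^{W(0)}\to0$.

Choose $\delta_j\to0$ with $e^{W(0)}+\ka_j=o(\delta_j)$. Let
\[
J=\{s:-\tfrac18\le A(s)-A(0)\le20\},
\]
and let $J'$ be the component of $\{s\in J:e^{W(s)}\le\delta_j\}$ that contains $0$. On the sphere, \eqref{sphere} and connectedness show that the discs corresponding to $J'$ have uniformly small stereographic radius.

Take any $\sigma_j\in J'$, and consider the admissible coordinate $z'=e^{-\sigma_j}(z-q_j)$. Its value of $m$ is at most $\delta_j$, and its unit disc has area at least $\frac34$. So Lemma \ref{compact}(b) applies again and gives a point $a'$. We claim that $a'=0$. Since $D_j$ has centre $z'=0$ and area at least $\frac34$, it suffices to show that its $z'$-radius tends to zero. This is clear if $\sigma_j$ is bounded below. If $\sigma_j\to-\infty$, then any fixed $z'$-disc about $a'$ eventually lies in $B_3$ and has area at least $A(\sigma_j)-o(1)$. It is therefore a competitor for $D_j$, and the claim follows.

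The sequence $\sigma_j$ was arbitrary. So for large $j$ and all $s\in J'$, the band $[s-1,s+1]\times S^1$ lies in $M\setminus P$, and $\bar U\le\frac{11}{10}e^{W(s)}$ on it. Lemma \ref{flux}, applied to $e^{-W(s)}g_j$, now gives
\begin{equation}\label{ode}
|W'|\le C\big(e^W+\sqrt{\ka_j}\,e^{W/2}\big)\qquad\text{on }J' .
\end{equation}
Since $A'\ge2\pi e^W$, we have $|de^{W/2}/dA|\le C(e^{W/2}+\sqrt{\ka_j})$. By Gronwall's inequality, $e^W\le C(e^{W(0)}+\ka_j)<\delta_j$ on $J'$. Hence $J'=J$.

Now let $s_j$ be as in the statement. As long as $s\in J$ and $|W(s)-W(s_j)|\le\frac1{10}$, we have $A'\le C\ep\le Cc_0/N$, and $|W'|\le Cc_0/N$ by \eqref{ode}. For small $c_0$, both conditions therefore persist for $|s-s_j|\le N$. This gives the required bounds on $e^W$ and $\bar U$. The inequalities $N\le T$ and $\ka_j\ep\le N^{-2}$ are immediate. Finally, on the sphere $g_j(t)$ dominates a round metric of area $4\pi(\ka_j^{-1}-2t)$ by comparison, which gives the condition on $y$.
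\end{proof}

\section{Evolution of a neck and the curvature at its tip}

Throughout this section we consider a long neck. All statements are for large $j$, and all constants are universal. Note that $N\ge\eta^{-2}\to\infty$, that $\sqrt T=o(N)$, and that $\ka T\le\eta^2$. By Lemma \ref{basic}, $\bar U\le3$ for $|s|\le N$ and $t\le T$.

\subsection{Bounds for the conformal factor}\label{sec:factor}

Regard $U$ as a periodic solution of \eqref{rf} in the $(s,\theta)$-plane. Applying \eqref{L1} on unit discs with $\tau=6$ gives
\begin{equation}\label{upper}
U\le C\qquad\text{for }|s|\le N/2,\quad 7\le t\le T .
\end{equation}
A lower bound holds for as long as the circle encloses a definite amount of area.

\begin{lemma}\label{track}
There is a universal $X_0$ such that the following hold for $|s|\le N/2$ and $t\le T$.
\begin{itemize}
\item[\textup{(a)}] $x(s,t)\ge x(s,0)-2t-C\sqrt T$.
\item[\textup{(b)}] If $x(s,t)\ge X_0$, then $x(s,t)\le x(s,0)-2t+C\sqrt T$ and $U(s,\cdot,t)\ge\frac14$, and
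\begin{equation}\label{drift}
\big|e^{W(s,t)}-e^{W(s,0)}\big|\le C\big(x(s,t)^{-1/2}+\eta\big).
\end{equation}
\item[\textup{(c)}] Let $|s|\le N/4$, $t\ge T/2$ and $1\le d\le\sqrt t/2$. If $x(s,t)\ge X_0+3d$, then $|\nabla^2V|+|K|\le Cd^{-2}$ on the circle $\{s\}\times S^1$ at time $t$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{xt} and Lemma \ref{flux}, if $X_0$ is large then
\begin{equation}\label{speed}
|\partial_tx+2|=|W'|\le\frac{C}{\min\{x,N\}}\le1\qquad\text{wherever }x\ge X_0 .
\end{equation}
So if $X:=x(s,t)\ge X_0$, then $x(s,t')\ge X+t-t'$ for all $t'\le t$. Integrating \eqref{speed},
\[
|x(s,t)-x(s,0)+2t|\le C(\log T+T/N)\le C\sqrt T .
\]
If instead $x(s,t)<X_0$, we use this at the time when $x(s,\cdot)$ equals $X_0$, if there is one. Either way $x(s,0)-2t\le C\sqrt T$. This proves (a) and the first claim of (b).

For \eqref{drift}, assume first that $W(s,\cdot)\ge-1$ on $[0,t]$. For $k\ge0$ set
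\[
t_k=\big(t-(2^k-1)X\big)_+,\qquad Y_k=\min\{2^kX,N\},\qquad h_k=\min\{2^kX,T\}^{1/2},
\]
and consider those $k$ with $t_k>0$. Then $t_k-t_{k+1}\le h_k^2$ and $1\le h_k\le Y_k/50$. At each time $t'\in[t_{k+1},t_k]$ we have $x(s,t')\ge Y_k$, so Corollary \ref{neckreg} gives
\[
x(s+h_k,t')-x(s,t')=h_ke^{W(s,t')}+O(h_k^2/Y_k).
\]
By the same corollary and \eqref{xt}, the time derivative of the left-hand side is $O(1/Y_k)$. Hence
\[
\big|e^{W(s,t_k)}-e^{W(s,t_{k+1})}\big|\le Ch_k/Y_k\le C\big((2^kX)^{-1/2}+h_k/N\big).
\]
For the values of $k$ in question, either $k=0$ or $2^kX\le2T$. So $\sum h_k\le C\sqrt T$, and summing gives \eqref{drift}.

For large $X_0$, \eqref{drift} implies $e^{W(s,t)}\ge\frac25>e^{-1}$. The assumption $W\ge-1$ is therefore justified by continuity in time. Corollary \ref{neckreg} then gives $U\ge\frac14$.

In (c), part (b) and \eqref{upper} give $\frac14\le U\le C$ on $[s-d,s+d]\times\R\times[t-d^2,t]$, and we apply parabolic regularity.
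\end{proof}

\subsection{A Hessian estimate for the pressure}\label{sec:pressure}

Let $w=1/u$ and $f=\log w$, and set
\[
F=w_{z\bar z},\qquad G=w_{zz}.
\]
The functions $F$, $|G|$ and $|\nabla f|_g$ are unchanged by affine changes of $z$. We have $\Delta_g=w\Delta$ and
\begin{equation}\label{KF}
K=2F-2|w_z|^2/w,\qquad \heat f=0 .
\end{equation}
Differentiating $\partial_tw=4(ww_{z\bar z}-w_zw_{\bar z})$ gives
\begin{equation}\label{Feq}
\heat F=-4|G|^2,\qquad \heat G=4(w_zG_{\bar z}-w_{\bar z}G_z)-4FG .
\end{equation}
Consequently, by Young's inequality,
\begin{equation}\label{Geq}
\begin{aligned}
\heat|G|^2&\le-4w\big(|G_z|^2+|G_{\bar z}|^2\big)+8|G||w_z|\big(|G_z|+|G_{\bar z}|\big)-8F|G|^2\\
&\le-4K|G|^2\le4\ka|G|^2 .
\end{aligned}
\end{equation}

\begin{prop}\label{tip}
Suppose that a long neck has $x(0,0)=2T$. Then on the disc $\{s\le N/5\}$,
\[
\max K(\cdot,T)=2+O(\eta).
\]
If $p_j$ lies in this disc and $K(p_j,T)\to2$, then $(M,g(T),p_j)$ converges smoothly to the cigar $(1+|z|^2)^{-1}|dz|^2$ based at its tip.
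\end{prop}

\begin{proof}
We take $q=0$.

\emph{Step 1: the position of the tip.} Let $t\in[T-N/10,T]$. We have
\[
x(s,0)-2t=2(T-t)+\int_0^s\bar U(\cdot,0),\qquad \tfrac12\le\bar U(\cdot,0)\le2 .
\]
So Lemma \ref{track} gives $x(-N/2,t)<X_0<x(N/2,t)$. Define $s_*(t)$ by $x(s_*(t),t)=X_0$. It is increasing in $t$ by \eqref{speed}, and $|x(s_*(t),0)-2t|\le C\sqrt T$. Writing $T_1=T-N/20$ and $\sigma=s_*(T)$, we obtain
\begin{equation}\label{position}
|\sigma|\le C\sqrt T,\qquad s_*(T_1)\le-N/20+C\sqrt T .
\end{equation}

\emph{Step 2: coarse bounds.} We claim that
\begin{equation}\label{coarse}
\big|f-2\max\{s,s_*(t)\}\big|\le C\qquad\text{for }s\le N/2,\quad T_1-1\le t\le T .
\end{equation}
For $s\ge s_*(t)$ this says that $U$ is bounded above and below, which we know. Inside, use the coordinate $e^{-s_*(t)}z$, in which $u\ge\frac14$ on $\partial B$. At a negative interior minimum of $\log(4u)+1-|z|^2$ we would have $4\le\Delta\log u\le2\ka u<1$. Hence $u\ge1/(4e)$ on $B$.

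For the opposite bound, let $t'=t-X_0$. By \eqref{speed}, $x(s_*(t),t')\le4X_0$. Since $\bar U(\cdot,t')\ge\frac14$ on $[s_*(t'),s_*(t)]$, it follows that
\begin{equation}\label{step}
0\le s_*(t)-s_*(t')\le12X_0 .
\end{equation}
The disc $\{s<s_*(t')\}$ has area $2\pi X_0$ at time $t'$. By \eqref{L1}, in the original coordinate we have $u(t)\le Ce^{-2s_*(t')}$ on the concentric disc of half the radius. The same bound holds on the rest of $\{s\le s_*(t)\}$ by \eqref{upper}. Together with \eqref{step}, this proves \eqref{coarse}.

Let $\Omega=\{s\le N/5\}\times[T_1,T]$. At any point of $\Omega$, divide $z$ by the value of $\exp\max\{s,s_*(t)\}$ at that point. By \eqref{coarse} and \eqref{step}, the new conformal factor is bounded above and below on a backward parabolic cylinder of radius $\frac12$. Parabolic regularity bounds its derivatives, and in particular
\begin{equation}\label{bounded}
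|\nabla f|_g+|F|+|G|\le C\qquad\text{on }\Omega .
\end{equation}

\emph{Step 3: the data at time $T_1$.} For $|s|\le N/40$, Lemma \ref{track}(a) gives $x(s,T_1)\ge N/25$. Thus $|W'|\le C/N$ by \eqref{speed}, and $|\nabla^2V|\le C/N$ by Lemma \ref{track}(c) with $d=\sqrt N/4$. The average of $\nabla V$ over a circle is $(W',0)$, so also $|\nabla V|+|V-W|\le C/N$. With $\zeta=s+i\theta$ we have
\[
F=e^{-V}\big(|1-V_\zeta|^2-V_{\zeta\bar\zeta}\big),\qquad |G|=e^{-V}\big|V_\zeta^2-V_\zeta-V_{\zeta\zeta}\big| .
\]
Set $F_*=e^{-W(\sigma,T_1)}$. Then for $|s|\le N/40$ and $t=T_1$,
\begin{equation}\label{initial}
|G|\le C/N,\qquad |F-F_*|\le C(1+|s-\sigma|)/N .
\end{equation}
Moreover $F_*=1+O(\eta)$. This follows from \eqref{position}, the bound on $W'$, and \eqref{drift} at $s=0$, because $N^{-1/2}\le\eta$.

\emph{Step 4: the barrier.} Let
\[
E=e^{\beta(t-T_1)/N}\cosh\frac{f-2\sigma}{\sqrt N}.
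\]
By \eqref{KF} and \eqref{bounded}, for a universal $\beta$ we have
\[
\heat E=N^{-1}\big(\beta-|\nabla f|_g^2\big)E\ge E/N\qquad\text{on }\Omega .
\]
On the part of the parabolic boundary of $\Omega$ covered by \eqref{initial}, we have $1+|s-\sigma|\le C\sqrt NE$. On the rest, \eqref{position} and \eqref{coarse} give $|f-2\sigma|\ge cN$, so $E\ge N^2$ and we can use \eqref{bounded}. Hence the inequalities
\begin{equation}\label{hess}
|G|^2\le CN^{-2}E,\qquad |F-F_*|\le CN^{-1/2}E
\end{equation}
hold on the whole parabolic boundary. Since $4\ka\le1/N$, the maximum principle and \eqref{Geq} extend the first of them to $\Omega$. The second then extends by \eqref{Feq}.

\emph{Step 5: conclusion.} At time $T$ we have $E\le C$ on the disc $\{s\le\sigma+\sqrt N\}$. So $F=1+O(\eta)$ there, and $K\le2F\le2+C\eta$. By \eqref{coarse}, $w$ has an interior minimum in this disc, and at that point $K=2F\ge2-C\eta$. Finally, $x(s,T)\ge X_0+(s-\sigma)/4$ for $\sigma\le s\le N/5$, so Lemma \ref{track}(c) gives
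\begin{equation}\label{decay}
|K|\le\frac{C}{\min\{(s-\sigma)^2,T\}}\qquad\text{for }\sigma+12\le s\le N/5 .
\end{equation}
This proves the first claim.

In the coordinate $e^{-\sigma}z$, Step 2 shows that $w(T)$ subconverges smoothly locally on $\C$ to a positive limit. By \eqref{hess} the limit has $F\equiv1$ and $G\equiv0$, so it is $|z-z_0|^2+\delta$ with $\delta>0$. This is a cigar, whose curvature $2\delta/w$ equals $2$ only at $z_0$. The points $p_j$ stay bounded by \eqref{decay}, and so they converge to $z_0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

By parabolic rescaling we take $t=1$, and we write $I=I(4\pi)$.

\subsection{Curvature upper bound in Theorem \ref{mainthm}}\label{sec:upper}

We claim that there are universal $c,C$ such that if $\ka\le c$ and $K=K(p,1)\ge1/c$, then
\begin{equation}\label{claimA}
I\sqrt K\le\sqrt8\,\pi+C\big(\sqrt\ka+K^{-1/2}\big).
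\end{equation}
This implies the upper bound in \eqref{law}, and hence that $\Km(1)<\infty$ when $I>0$. Indeed, that bound is trivial at points where $K\le\max\{1/c,I^{-2}\}$, and elsewhere $K^{-1/2}\le I$.

If the claim is false, it fails with $c=1/j$ and $C=j$ for some flows $g_j(t)$ and points $p_j$. Thus $\ka_j\to0$ and $K(p_j,1)\to\infty$. Choose admissible coordinates in which $p_j=0$ and $B$ has initial area $1$. Then $m_j\le1$.

Suppose that $m_j$ is bounded below along a subsequence. By Lemma \ref{compact}(a), the initial metrics lie above a fixed smooth metric on $\Ch$ of area at least $16\pi$, whose flow exists for $t<2$. Comparison gives a positive lower bound for $u_j$ on $B\times(0,1]$. Lemma \ref{basic} and \eqref{L1}, with $\tau=\frac13$, give an upper bound on $B_{1/2}\times[\frac12,1]$. Then $K(p_j,1)$ is bounded by parabolic regularity, which is a contradiction.

Hence $m_j\to0$, and Lemma \ref{extend} applies. Define $s_j$ by $A(s_j)=4\pi$. We show that $s_j$ is in the range allowed by that lemma, and that $p_j$ lies in the disc $\{s-s_j\le N/5\}$ of the resulting neck. We may assume that one of the following cases holds for all $j$.

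If $A(0)\le4\pi$, then $s_j\ge0$ and $A(s_j)-A(0)\le15$, while $s(p_j)=\log|q_j|\le o(1)$. So both assertions hold.

If $A(0)>4\pi$, then $|a|=1$, because $B$ has area $1$. Thus $s(p_j)\to0$. Consider the long neck at $s=0$, in its rescaled units. If we had $x(s(p_j),T)\ge X_0+\frac32\sqrt T$, then Lemma \ref{track}(c) would give $K(p_j,T)\le C/T$. In the original units this says $K(p_j,1)\le C$, which is false. So by Lemma \ref{track}(a),
\[
0\le x(0,0)-2T\le C\sqrt T .
\]
Hence $|s_j|\le C\sqrt T=o(N)$ and $A(s_j)-A(0)\to0$. The necks at $0$ and at $s_j$ have comparable values of $\ep$, and hence of $N$. Both assertions follow.

The neck at $s_j$ has $x(0,0)=2T$. Proposition \ref{tip} gives, in the original units,
\[
K(p_j,1)\le(2+C\eta)/\ep .
\]
The central circle encloses area $4\pi$, so Corollary \ref{neckreg} with $X=N$ gives
\[
I\le2\pi\sqrt\ep\,(1+C/N).
\]
Thus $I\sqrt K\le\sqrt8\,\pi+C\eta$. Since $\ep\le3/K$, \eqref{params} gives $\eta\le C(\sqrt{\ka_j}+K^{-1/2})$. So \eqref{claimA} holds with a constant independent of $j$. This contradiction proves the claim.

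\subsection{Curvature lower bound in Theorem \ref{mainthm}}

We claim that there are universal $c,C$ such that if $\ka\le c$, and a disc $D$ of initial area $4\pi$ has boundary $\gamma$ of initial length $\ell\le c$, then
\begin{equation}\label{claimB}
\ell\sqrt{\Km(1)}\ge\sqrt8\,\pi-C\big(\sqrt\ka+\ell\big).
\end{equation}
The lower bound in \eqref{law} is trivial if $I\ge c$, and otherwise it follows by letting $\ell\downarrow I$. After reducing $c$, we also see that $\Km(1)=\infty$ when $I=0$.

As before, it suffices to prove \eqref{claimB}, with a constant independent of $j$, along a subsequence of any sequence with $\ka_j\to0$ and $\ell_j\to0$. Choose coordinates in which $\gamma_j$ passes through $0$ and has Euclidean diameter $1$. These can be taken admissible, because on the sphere the round diameter of $D_j$ tends to zero. Then $D_j\subset\bar B$ and $m_j\le\ell_j^2$, so Lemma \ref{extend} applies.

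Consider the long neck at $s=0$, in its rescaled units. Since $A(0)\ge4\pi-o(1)$, we have $x(0,0)\ge T\ge N$. By Corollary \ref{neckreg}, at time zero
\[
U\ge1-C\eta,\qquad |W|\le C\eta\qquad\text{on }Z=\{|s|\le2\sqrt T\}.
\]
The curve $\gamma_j$ meets $\{|s|\le2\}$ and has length $\ell_j\sqrt T\le\sqrt T$, so it lies in $Z$. The area of $Z$ is $O(\sqrt T)$, whereas $D_j$ has area $4\pi T$. Therefore $\gamma_j$ is not contractible in $Z$, and
\[
\ell_j/\sqrt\ep=\ell_j\sqrt T\ge2\pi(1-C\eta).
\]
It also follows that $D_j$ contains $\{s<-2\sqrt T\}$ and is contained in $\{s\le2\sqrt T\}$. So $A(s_j)=4\pi$ for some $s_j$ with $|s_j|\le2\sqrt T$.

We have $A(s_j)-A(0)\to0$, so there is a long neck at $s_j$, with scale $\ep(1+O(\eta))$. Applying Proposition \ref{tip} to it gives, in the original units,
\[
\Km(1)\ge\frac{2-C\eta}{\ep}\ge(1-C\eta)\frac{8\pi^2}{\ell_j^2}.
\]
As $\sqrt\ep\le\ell_j$, we have $\eta\le C(\ell_j+\sqrt{\ka_j})$. This proves \eqref{claimB} and completes the proof of Theorem \ref{mainthm}.

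\subsection{Proof of Corollary \ref{cuspcor}}

Take cylindrical coordinates for $g_0$ centred at a point of $P$. By \eqref{schwarz}, $W\ge-C\log|s|$ as $s\to-\infty$, so $\liminf_{s\to-\infty}W'\le0$. Integrating $W''\le2\ka x'$ gives $W'\le2\ka x$, and hence $(e^W)'\le2\ka xx'$. The area is finite, so $\liminf_{s\to-\infty}e^W=0$, and a second integration gives $e^W\le\ka x^2$.

The function $\Delta V$ is integrable near $s=-\infty$, and $\overline{|V|}\le2\bar U-W$. So Lemma \ref{round} with $L=|s|/2$ gives $\bar U=(1+o(1))e^W$. Using these circles as competitors,
\[
I(A)\le(1+o(1))\sqrt\ka\,A\qquad\text{as }A\downarrow0 .
\]
The right-hand side of \eqref{law} is therefore $O(\sqrt{\ka t})$, and the two estimates follow.

For the last assertion, rescale so that $t_j=1$. Then $\ka_j\to0$ and $K(p_j,1)\to\infty$. Section \ref{sec:upper} shows that, along a subsequence of any subsequence, $p_j$ lies in a disc to which Proposition \ref{tip} applies. Since $K(p_j,1)/\Km(1)\to1$, in the units of that proposition $K(p_j,T)\to2$. The proposition then gives the convergence. \qed

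\begin{rmk}\label{examples}
Let $M$ be closed, with one cusp, near which $g_0=\phi(x)^{-1}dx^2+\phi(x)d\theta^2$ for small $x>0$. Take $\phi=x^\gamma$ with $\gamma\ge2$, or $\phi=e^{-1/x}$. Then $g_0$ is complete, and $K=-\phi''/2$ and $|\nabla\log\phi|$ are bounded. The circle $x=2t$ encloses area $4\pi t$ and has length $2\pi\phi(2t)^{1/2}=O(t)$.

By \eqref{huber}, a shorter competitor must enclose a puncture. It must then meet the corresponding circle $x=2t$, so $\phi=(1+o(1))\phi(2t)$ along it. Hence $I(4\pi t)\sim2\pi\phi(2t)^{1/2}$, and $\Km(t)\sim2/\phi(2t)$.
\end{rmk}

\subsection{Sharpness}\label{sec:sharp}

The flat plane shows that the term $I(4\pi t)/\sqrt t$ in \eqref{law} is needed.

Next we show that $\sqrt{\ka t}$ cannot be replaced by $o(\sqrt{\ka t})$. Fix a small $\alpha>0$. Choose a smooth $V_0:\R\to[-1,0]$, equal to $-1$ outside a compact set, with $V_0(0)=0$, $V_0\le-\alpha$ off $[-1,1]$, and $V_0''\le C\alpha^2$. The cylinder $\ep e^{V_0(\sqrt\ep s)}(ds^2+d\theta^2)$ has $K\ge-C\alpha^2$. Close its left end with a convex cap that lies below it, placed so that $\{s<0\}$ has area $4\pi$. As $\ep\downarrow0$ we have $I(4\pi)\sim2\pi\sqrt\ep$, because a shorter competitor must wind around the cylinder and meet $\{s=0\}$.

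By comparison, $U\le\ep e^{\hat V(\sqrt\ep s,t)}$, where $\hat V$ takes values in $[-1,0]$ and solves $\partial_t\hat V=e^{-\hat V}\hat V''$ with initial data $V_0$. This equation is uniformly parabolic, so $\hat V\le-c\alpha$ for $t\in[\frac12,1]$. At those times every circle therefore has length at most $2\pi\sqrt\ep\,e^{-c\alpha/2}$. Applying Theorem \ref{mainthm} from time $1-\tau$, with $\tau\le\frac12$, gives
\[
\liminf_{\ep\downarrow0}I(4\pi)\sqrt{\Km(1)}\ge e^{c\alpha/2}\big(\sqrt8\,\pi-C\alpha\sqrt\tau\big).
\]
For a small universal $\tau$, this exceeds $\sqrt8\,\pi$ by a fixed multiple of $\alpha$, and hence of $\sqrt\ka$.

Finally, no such law holds without a lower curvature bound. Take smooth initial data $0<u_j\le1$ on $\C$, equal to $1$ off $B_3$, that tend to zero along circles enclosing area $4\pi$. Then $I(4\pi)\to0$. Within a bounded distance of every point there is a disc of radius $3$ on which $u_j=1$. Comparison with the flow from Lebesgue measure on that disc, and with the flat plane, gives $c\le u_j(t)\le1$ on $\C\times[\frac12,1]$. So $\Km(1)$ stays bounded.

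\section{Proof of Theorem \ref{secondthm}}\label{sec:expansion}

The flow $g_{cc}$ is rotationally symmetric, by uniqueness. So \eqref{xt} becomes
\begin{equation}\label{radial}
\mathcal N[x]:=x_t-x_{ss}/x_s+2=0\quad\text{for }s<0,\qquad x(s,0)=-1/s .
\end{equation}
If $\tilde x(\cdot,t)$ is increasing, with inverse $S(\cdot,t)$, then
\begin{equation}\label{inverse}
\mathcal N[\tilde x]=\tilde x_s\big(2S_x+(\log S_x)_x-S_t\big).
\end{equation}
The bracket vanishes for $S=-(1+2t)/(x+2t)$. We correct this solution near $x=0$. Constants in this section may depend on the order $n$ of the approximation.

\subsection{An approximate solution}

Set
\[
\ep=\frac{4t^2}{1+2t},\qquad b=\frac t{1+2t},\qquad \xi=\frac{2x}\ep,\qquad Q(\xi)=\frac1{e^\xi-1}.
\]
Let $\mathcal G$ be the space of smooth functions on $[0,\infty)$ whose derivatives of every order grow at most polynomially. Given $\rho_1,\dots,\rho_n\in\mathcal G$ that vanish at $0$, put $\rho=\sum_{k=1}^nb^k\rho_k$ and
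\[
S(x,t)=-\frac{1+2t}{x+2t}-\frac12\int_\xi^\infty Q\,(1+\rho).
\]
Define $\chi$ by $1+\chi=(1+b\xi)^2(1+\rho)$. Using $x/(2t)=b\xi$ and $Q/(1+Q)=e^{-\xi}$, we find
\[
\ep S_x=\frac1{(1+b\xi)^2}+Q(1+\rho)=\frac{(1+Q)(1+e^{-\xi}\chi)}{(1+b\xi)^2}.
\]
Since $e^{-\xi}\chi=O(b)$ uniformly in $\xi$, $S(\cdot,t)$ is an increasing diffeomorphism $(0,\infty)\to(-\infty,0)$ for $t$ less than some $t_0>0$. It extends continuously to $t=0$ with $S(x,0)=-1/x$. Let $\tilde x(\cdot,t)$ be its inverse.

We have $\partial_\xi\log(1+Q)=-Q$, $\dot\ep=8b(1-b)$ and $\ep\dot b=4b^2(1-2b)$. Hence the bracket in \eqref{inverse} equals $2\mathcal E/\ep$, where
\begin{equation}\label{error}
\mathcal E=Q\rho+\partial_\xi\log(1+e^{-\xi}\chi)+2b(1-b)\,\xi Q(1+\rho)+b^2(1-2b)\int_\xi^\infty Q\,\partial_b\rho .
\end{equation}
For small $b$ this is a power series in $b$ that converges uniformly in $\xi$. It has no constant term, and its coefficients lie in $e^{-\xi}\mathcal G$. For $k\le n$ the coefficient of $b^k$ has the form
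\[
Q\rho_k+(e^{-\xi}\rho_k)'-e^{-\xi}R_k=Q\big((1-e^{-\xi})\rho_k\big)'-e^{-\xi}R_k ,
\]
where $R_k\in\mathcal G$ depends only on $\rho_1,\dots,\rho_{k-1}$. It vanishes if we define recursively
\[
\rho_k(\xi)=\frac1{1-e^{-\xi}}\int_0^\xi(1-e^{-\xi'})R_k(\xi')\,d\xi' .
\]
This function lies in $\mathcal G$, vanishes at $0$, and does not depend on $n$. With this choice $\mathcal E=O(b^{n+1})$, so
\begin{equation}\label{residual}
|\mathcal N[\tilde x]|\le Ct^{n-1}\tilde x_s .
\end{equation}

The coefficient of $b$ in \eqref{error} is $Q(\rho_1+2\xi)+(e^{-\xi}(\rho_1+2\xi))'$, so $\rho_1=-2\xi$. Now integrate the coefficient of $b^2$ over $(0,\infty)$. The logarithmic term contributes nothing, since $\chi$ vanishes at $\xi=0$. We obtain $\int Q\rho_2=2\int\xi Q-3\int\xi Q\rho_1$. As $\int_0^\infty\xi^kQ=k!\,\zeta(k+1)$, this gives
\begin{equation}\label{zetas}
\int_0^\infty Q\rho_1=-2\zeta(2),\qquad \int_0^\infty Q\rho_2=2\zeta(2)+12\zeta(3).
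\end{equation}

\subsection{Comparison with $g_{cc}$}

For $\delta>0$ let
\[
x^\pm(s,t)=\tilde x\big(s\pm(\delta+Ct^n),t\big)\pm\delta(1+t),
\]
wherever this is defined and $s<0$. By \eqref{residual} we have $\pm\mathcal N[x^\pm]>0$. The inequalities $x^-<x<x^+$ hold at $t=0$. They also hold near the ends of the spatial intervals, uniformly for small $t$, for the following reasons. As $s\to-\infty$, both $\tilde x$ and $x\le(1+2t)/|s|$ tend to zero. The barrier $x^+$ tends to infinity at a negative value of $s$. The barrier $x^-$ is bounded, whereas $x\to\infty$ as $s\uparrow0$, because $g_{cc}(t)$ dominates the Poincar\'e metric.

A first point of contact would contradict \eqref{radial}, so the inequalities persist. Letting $\delta\downarrow0$,
\[
\tilde x(s-Ct^n,t)\le x(s,t)\le\tilde x(s+Ct^n,t)\qquad\text{for }s<-Ct^n .
\]
Write $v(t)=v_{cc}(0,t)$. As $s\to-\infty$ we have $x\sim\frac12e^{2s+2v}$. Since $\int_\xi^\infty Q=-\log(1-e^{-\xi})$, we also have $\tilde x\sim\frac12e^{2s+2\tilde v}$, where
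\[
\tilde v(t)=\frac1{2t}+1+\frac12\log\ep+\frac12\sum_{k=1}^nb^k\int_0^\infty Q\rho_k .
\]
Thus $|v-\tilde v|\le Ct^n$. As $n$ is arbitrary, this is the expansion of $v$ to all orders. By \eqref{zetas}, it begins
\begin{equation}\label{vexp}
v=\frac1{2t}+\log(2t)+1-\big(1+\zeta(2)\big)t+\big(1+3\zeta(2)+6\zeta(3)\big)t^2+O(t^3).
\end{equation}

We may differentiate the expansion. Indeed, $|K_{cc}|\le Ct^{-2}$ by \eqref{old} and Lemma \ref{basic}, so Shi's estimates \cite{Shi} give $|\ddot v|=|\partial_tK_{cc}(0,t)|\le Ct^{-4}$. The second derivative of $\tilde v$ obeys the same bound. A difference quotient with step $t^{n/2+2}$ then gives $|\partial_t(v-\tilde v)|\le Ct^{n/2-2}$. So $K_{cc}(0,t)=-\dot v$ has an expansion to all orders, and \eqref{vexp} gives the stated coefficients.

It remains to locate the maximum of $K_{cc}(t)$, which is attained for small $t$ by \cite{TYcusp}. Suppose that it is attained at points $p_j\ne0$ at times $t_j\downarrow0$. By rotational symmetry, the Hessian of $K_{cc}(t_j)$ at $p_j$ is degenerate. This contradicts the smooth convergence in Corollary \ref{cuspcor}, because the curvature of the cigar has a nondegenerate maximum at its tip. \qed

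\appendix
\section{Appendix: Proofs of Lemmas}

\subsection{Proof of Lemma \ref{flux}}

Take $q=0$ and $s=0$, and suppose that $x(0)\ge X$. Choose $\Lambda$ so that the truncation $\tilde u=\min\{u,\Lambda\}$ gives $B$ area $\pi X$. Then $\Lambda\ge X$. Let $\tilde W$ be the corresponding average.

Consider a circle about $0$ of length $L$ that encloses area $A$, both measured with $\tilde u$. The disc inside it has $\omega^+\le\pi(2-\tilde W')+\ka A$, so \eqref{huber} gives
\begin{equation}\label{hub2}
\pi\tilde W'\le\frac{L^2}{2A}+\ka A .
\end{equation}
If $U\le10$ on $\partial B$, then $\tilde u=u$ near $\partial B$, and \eqref{hub2} gives $W'(0)\le C/X$.

In the other case, for $s\in[-1,0]$ we have $L\le C$ and $\pi X/2\le A\le\pi X$. So \eqref{hub2} gives $\tilde W(0)-\tilde W(-1)\le C/X$. Since $0\le\log u-\log\tilde u\le u/\Lambda$, we have $W(0)\le\tilde W(0)+10/X$ and $W(-1)\ge\tilde W(-1)$. As $W''\le20\ka$, we conclude that
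\[
W'(0)\le W(0)-W(-1)+10\ka\le C/X .
\]

The bound involving $y$ follows by the same argument in the coordinate $1/z$, provided that the truncations can be given area $\pi X$ on $\{|z|>1\}$. This is clear for $M=\Ch$. It is also clear if $M$ is a disc, since the metric is infinite outside $M$. If $M=\C$, we apply the argument to $|z|^\beta u$ and then let $\beta\downarrow0$. On $\{|z|\ge1\}$ this metric still has curvature at least $-\ka$, and it has infinite area by \eqref{schwarz}. \qed

\subsection{Proof of Lemma \ref{round}}

Take $s=0$. The function
\[
\Gamma(s,\theta)=-\frac1{2\pi}\log\big|1-e^{-|s|+i\theta}\big|=\frac1{2\pi}\sum_{k\ge1}\frac{e^{-k|s|}\cos k\theta}{k}
\]
is the Green's function of $-\Delta$ on the cylinder for the nonzero Fourier modes. It is bounded below, $\sup_\theta|\Gamma|$ is integrable in $s$, and $\overline{e^{|\Gamma|}}\le C$ for every $s$.

Let $\Phi=\Gamma*(-1_Z\Delta V)$. Then $h=V-\bar V-\Phi$ is harmonic in $Z$, with $\bar h=0$ and $\int_Z|h|\le C\delta e^L$. Its Fourier coefficients satisfy $h_k(s)+h_k(-s)=2h_k(0)\cosh ks$. Hence
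\[
|h(0,\theta)|\le C\sum_{k\ge1}\frac{k}{\sinh kL}\int_Z|h|\le C\delta .
\]
Jensen's inequality gives $\overline{e^{|\Phi|/\delta}}\le C$, and so $\overline{e^{|\Phi|}}\le C^\delta\le1+C\delta$. This proves the first claim. For the second, the properties of $\Gamma$ give
\[
\Phi\ge-C\int_Z(\Delta V)_--C\sup_s\overline{(\Delta V)_+}\ge-C\delta ,
\]
as required. \qed

\end{document}
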